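\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\makeatletter
\renewcommand\@biblabel[1]{#1.}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{{\mathbb R}}

\title[Unions of two Haar-$1$ sets]{A short proof that Haar-finite sets\\ do not form an ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A Borel subset of an abelian Polish group is Haar-$1$/Haar-finite/Haar-countable if it meets every translate of some Cantor set in at most one point/finitely many points/countably many points. Kwela proved that Haar-finite subsets of $\mathbb{R}$ do not form an ideal.

We give a short proof of this theorem, which uses only nested intervals and Ramsey's theorem for pairs. It yields two compact Haar-$1$ sets whose union is neither Haar-finite nor null-finite. Replacing Ramsey's theorem by Galvin's theorem, we see that this union is not even Haar-countable, which answers two questions of Kwela.
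\end{abstract}

\maketitle

\section{Introduction}

Our notation is that of \cite{Kechris}. Thus $\omega=\{0,1,\ldots\}$, the family of two-element subsets of a set $D$ is denoted by $[D]^2$, and a Cantor set is a space homeomorphic to $2^\omega$. A family of sets is an \emph{ideal} if it contains all subsets and all finite unions of its members.

We deal with the following kinds of small sets.

\begin{df}
A subset $A$ of an abelian Polish group $X$ is:
\begin{itemize}
	\item Haar-$n$ (Haar-finite, Haar-countable) if for some Borel set $B\supseteq A$ and some Cantor set $C\subseteq X$ each of the sets $(C+t)\cap B$, $t\in X$, has at most $n$ elements (is finite, is countable);
	\item null-finite if for some convergent sequence $(x_n)_n$ in $X$ each of the sets $\{n\in\omega:\ x_n+t\in A\}$, $t\in X$, is finite.
\end{itemize}
\end{df}

Directly from the definition,
$$\text{Haar-}1\ \Longrightarrow\ \text{Haar-finite}\ \Longrightarrow\ \text{Haar-countable and null-finite}.$$

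The notions from the first item are instances of the Haar-$\mathcal{I}$ sets of Banakh, G\l\c{a}b, Jab\l o\'nska and Swaczyna \cite{BGJS}, while null-finite sets come from Banakh and Jab\l o\'nska \cite{BJ}. Haar-countable sets appeared earlier in the work of Darji and Keleti \cite{DK}, who asked whether every compact subset of $\R$ of measure zero has this property. Elekes and Stepr\=ans \cite{ES} gave a counterexample.

Answering a question of Swaczyna, Kwela proved that the family of Haar-finite subsets of $\R$ is not an ideal \cite[Theorem 6.1]{Kwela}. He deduced the same for Borel null-finite sets. His proof uses expansions of reals in a growing base. It starts with a sequence of compact sets which are Haar-$n$ for larger and larger $n$, glues pieces of them into a set which is not Haar-finite, cuts this set in two, and builds a witness for each part by running through finite sets of nodes of the binary tree.

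We define the two sets directly, by a single formula, and they turn out to be compact and Haar-$1$. Divide the possible distances between points into consecutive intervals $W_0,W_1,\ldots$ converging rapidly to $0$. Our first set contains a translate of every $E\subseteq[0,\frac12]$ whose distances avoid the even-numbered intervals, and the second one does the same for the odd-numbered intervals. By Ramsey's theorem, every infinite subset of $[0,\frac12]$ has an infinite subset of one of these two kinds. No auxiliary Haar-$n$ sets are needed, and witnesses have to be tested only on pairs of points.

Several ingredients are borrowed. Banakh, Lyaskovska and Repov\v s \cite[Theorem 3]{BLR} used even and odd scales to construct two closed sets, each with continuum many pairwise disjoint translates, whose union has no two disjoint translates. Our witnesses are sets of subsums of a series, as in \cite[Lemma 1]{BLR}. Finding a translation one digit at a time is a standard method, used in \cite{ES}, \cite{BJ} and \cite{Kwela}. What we add is the Ramsey argument and the sets which make it applicable. In these sets the approximate position of a point decides which of its digits are restricted, much as in the address function known from the theory of Boolean functions.

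Section $2$ recalls two classical partition theorems. Section $3$ contains the proof of Kwela's theorem and of its null-finite version. In Section $4$ we show that the same two sets answer \cite[Questions 6.6 and 7.5]{Kwela}, and we point out that they contradict two auxiliary statements of \cite{Kwela}.

\section{Preliminaries}

For $x\in\R$ let $\|x\|$ be the distance from $x$ to the nearest integer. This function is continuous and satisfies $\|x-y\|\leq\|x\|+\|y\|$.

The only result quoted in the proof of the main theorem is the following one.

\begin{thm}[Ramsey, \cite{Ramsey}]
\label{Ramsey}
If $D$ is infinite and $\chi\colon[D]^2\to\{0,1\}$, then $\chi$ is constant on $[E]^2$ for some infinite $E\subseteq D$.
\end{thm}

Its counterpart for Cantor sets will be needed only in Section $4$.

\begin{thm}[Galvin, see {\cite[Theorem 19.7]{Kechris}}]
\label{Galvin}
Let $D$ be a Cantor set and let $\chi\colon[D]^2\to\{0,1\}$ be such that $(x,y)\mapsto\chi(\{x,y\})$ is a Borel function on $\{(x,y)\in D^2:\ x\neq y\}$. Then $\chi$ is constant on $[E]^2$ for some Cantor set $E\subseteq D$.
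\end{thm}

\section{Haar-finite sets}

\begin{thm}
\label{main}
There are compact Haar-$1$ sets $A_0,A_1\subseteq\R$ such that every infinite bounded set $D\subseteq\R$ has a translate meeting $A_0\cup A_1$ in infinitely many points. In particular, Haar-finite subsets of $\R$ do not form an ideal.
\end{thm}

\begin{proof}
The second assertion follows from the first one, since Cantor sets are infinite and bounded. We prove the first assertion in four steps.

\textbf{Step $1$: Construction of the sets $A_0$ and $A_1$. }

Let $N_0=1$ and $N_{n+1}=3\cdot 10^{2N_n+1}$. For $n\in\omega$ define
$$F_n=\left\{x\in[1,2]:\ \|10^k x\|\leq\tfrac15\text{ for every integer }k\text{ with }|N_n x-k|<1\right\}.$$
Each $k$ removes a relatively open subset from $[1,2]$, so $F_n$ is compact. If $x\in[1,2]$ and $|N_nx-k|<1$, then $k$ belongs to the block
$$K_n=\{N_n,N_n+1,\ldots,2N_n\}.$$
These blocks are pairwise disjoint. Let $\Omega_0$ and $\Omega_1$ be the sets of even and odd elements of $\omega$, respectively, and put
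$$A_i=\bigcap_{n\in\Omega_i}F_n\qquad\text{for }i=0,1.$$

\textbf{Step $2$: $A_i$ is Haar-$1$. }

Consider the continuous map $c\colon 2^{\Omega_i}\to\R$ given by
$$c(\alpha)=\frac12\sum_{n\in\Omega_i}\alpha_n\sum_{j\in K_n}10^{-j}.$$
Let $\alpha\neq\beta$, let $n$ be the first place at which they differ, and put $d=c(\alpha)-c(\beta)$. Then $d=\frac12\sum_{j\geq N_n}\varepsilon_j10^{-j}$, where $\varepsilon_j\in\{-1,0,1\}$ for all $j$ and $\varepsilon_j\neq0$ for $j\in K_n$. Hence $|d|<10^{-N_n}<1/N_n$. If we multiply this series by $10^k$, where $k\in K_n$, then the terms with $j<k$ become integers, the term with $j=k$ becomes $\pm\frac12$, and the sum of the remaining terms has absolute value at most $\frac1{18}$. Therefore
\begin{equation}
\label{far}
\|10^k d\|\geq\tfrac12-\tfrac1{18}>\tfrac25\qquad\text{for all }k\in K_n.
\end{equation}
In particular $d\neq 0$, so $c$ is injective and its range is a Cantor set.

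Suppose that for some $t\in\R$ both $x=c(\alpha)+t$ and $y=c(\beta)+t$ belong to $A_i$, and hence to $F_n$. The points $N_nx$ and $N_ny$ are less than $1$ apart, so an integer $k$ nearest to their midpoint is at distance less than $1$ from each of them. Then $k\in K_n$ and $\|10^kd\|\leq\|10^kx\|+\|10^ky\|\leq\frac25$, which contradicts (\ref{far}). Thus the range of $c$ witnesses that $A_i$ is Haar-$1$.

\textbf{Step $3$: Translating sets into $A_i$. }

Partition $(0,3]$ into the intervals
$$W_n=\left(\frac{3}{N_{n+1}},\frac{3}{N_n}\right],\qquad n\in\omega.$$
Let $E\subseteq[0,\frac12]$ be such that $|e-e'|\notin W_n$ for all $e,e'\in E$ and $n\in\Omega_i$. We claim that $E+t\subseteq A_i$ for some $t\in\R$.

We choose closed intervals $[1,\frac{11}{10}]=I_1\supseteq I_2\supseteq\ldots$, where $I_k$ has length $10^{-k}$. Suppose that $I_k$ is given. If $k\in K_n$ for some $n\in\Omega_i$, let
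$$E_k=\{e\in E:\ |N_n(e+s)-k|<1\text{ for some }s\in I_k\},$$
and let $E_k=\emptyset$ otherwise. If $E_k$ is empty, choose $I_{k+1}$ arbitrarily. If not, fix $e_k\in E_k$. Every $e\in E_k$ satisfies $|e-e_k|<2/N_n+10^{-k}\leq 3/N_n$. As $|e-e_k|\notin W_n$, this improves to
$$|e-e_k|\leq 3/N_{n+1}=10^{-2N_n-1}\leq10^{-k-1}.$$
Since $I_k$ has length $10^{-k}$, there is $s_k\in I_k$ such that $10^k(e_k+s_k)$ is an integer. Choose $I_{k+1}$ containing $s_k$. Then
\begin{equation}
\label{near}
\|10^k(e+s)\|\leq10^k\left(|e-e_k|+|s-s_k|\right)\leq\tfrac15\qquad\text{for all }e\in E_k,\ s\in I_{k+1}.
\end{equation}

Let $t$ be the common point of all $I_k$. Fix $e\in E$ and $n\in\Omega_i$, and note that $e+t\in[1,2]$. If $k$ is an integer with $|N_n(e+t)-k|<1$, then $k\in K_n$ and $e\in E_k$, so $\|10^k(e+t)\|\leq\frac15$ by (\ref{near}). Hence $e+t\in F_n$, and the claim follows.

\textbf{Step $4$: The union $A_0\cup A_1$ is large. }

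Let $D\subseteq\R$ be infinite and bounded. Passing to an infinite subset and translating it, we may assume that $D\subseteq[0,\frac12]$. For distinct $x,y\in D$ let $\chi(\{x,y\})$ be the parity of the unique $n$ with $|x-y|\in W_n$. By Theorem \ref{Ramsey}, there are an infinite $E\subseteq D$ and $i\in\{0,1\}$ such that $\chi$ does not take the value $i$ on $[E]^2$. By Step $3$, a translate of $E$ is contained in $A_i$.
\end{proof}

The null-finite version of the theorem, \cite[Corollary 6.2]{Kwela}, needs no new sets.

\begin{cor}
The set $A_0\cup A_1$ is not null-finite. Hence, a union of two compact null-finite subsets of $\R$ need not be null-finite.
\end{cor}

\begin{proof}
Let $(x_n)_n$ be a convergent sequence. If it has infinitely many values, apply Theorem \ref{main} to $D=\{x_n:\ n\in\omega\}$. Otherwise some value is repeated infinitely often, and we can translate it into the nonempty set $A_0\cup A_1$. In both cases we get $t$ such that $x_n+t\in A_0\cup A_1$ for infinitely many $n$.
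\end{proof}

\section{Haar-countable sets}

Kwela asked whether countable unions of Haar-finite sets are Haar-countable, and whether Haar-countable sets form an ideal \cite[Questions 6.6 and 7.5]{Kwela}. The sets $A_0$ and $A_1$ show that both answers are negative.

\begin{thm}
\label{ctbl}
The set $A_0\cup A_1$ is not Haar-countable.
\end{thm}

\begin{proof}
Let $D\subseteq\R$ be a Cantor set. Passing to a smaller Cantor set and translating it, we may assume that $D\subseteq[0,\frac12]$. The coloring $\chi$ from Step $4$ is Borel, so by Theorem \ref{Galvin} it is constant on $[E]^2$ for some Cantor set $E\subseteq D$. By Step $3$, a translate of $E$ is contained in $A_0$ or in $A_1$.
\end{proof}

As in \cite[Section 2]{Kwela}, the example passes to products.

\begin{cor}
For every abelian Polish group $X$, the group $\R\times X$ contains two closed Haar-$1$ sets whose union is not Haar-countable. Thus, neither Haar-finite nor Haar-countable subsets of $\R\times X$ form an ideal.
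\end{cor}

\begin{proof}
If $C$ witnesses that $A_i$ is Haar-$1$, then $C\times\{0\}$ does the same for $A_i\times X$. Let $D\subseteq\R\times X$ be a Cantor set and let $P$ be its projection to $\R$. If the compact set $P$ is uncountable, then it contains a Cantor set, so by Theorem \ref{ctbl} some translate of $P$ has uncountably many points in $A_0\cup A_1$. If $P$ is countable, then uncountably many points of $D$ have the same first coordinate, which can be translated into $A_0\cup A_1$. In both cases a translate of $D$ has uncountably many points in $(A_0\cup A_1)\times X$.
\end{proof}

\begin{remark}
Theorems \ref{main} and \ref{ctbl} refute Theorem 2.3 of the arXiv version of \cite{Kwela}, according to which a union of two closed Haar-$1$ sets would be Haar-$2$. The argument given there rests on the claim that the witnesses of a compact Haar-$1$ set are comeager in $C(2^\omega,\R)$. A related claim, in \cite[Proposition 3.2]{Kwela}, is that $A-A$ has empty interior for every compact Haar-$1$ set $A$.

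Both claims fail for $A_0$. Indeed, Step $3$ applied to two-point sets gives $W_1\subseteq A_0-A_0$. So, for fixed $\alpha\neq\beta$, the maps $f$ with $f(\alpha)-f(\beta)$ in the interior of $W_1$ form a nonempty open set containing no witness. The same phenomenon is easy to see in $\R^2$: the arc $\{(x,x^2):\ x\in[0,1]\}$ meets each vertical line at most once, but its difference set has nonempty interior. The proof of \cite[Theorem 6.1]{Kwela} does not rely on these statements.
\end{remark}

Our construction depends on decimal expansions, so it leaves the following problem open.

\begin{question}
Does every uncountable abelian Polish group contain two closed Haar-$1$ sets whose union is not Haar-countable?
\end{question}

\end{document}
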